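\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\rH}{\mathrm H}
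\newcommand{\irr}{\mathrm{irr}}

\title{Odd class numbers in odd degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ho, Shankar, and Varma bounded the mean size of the $2$-torsion in the class groups of orders cut out by binary forms of odd degree $n$. They deduced that infinitely many $S_n$-fields of each signature have odd class number. We give a short proof of their theorems, for both of their orderings. It rests on one elementary inequality for the number of pairs of symmetric matrices in a box. This inequality replaces the three cusp analyses on which the original proof depends, including the one behind the squarefree sieve of Bhargava, Shankar, and Wang. The proof also handles local specifications that no maximal order cut out by a binary form can satisfy.
\end{abstract}

\section{Introduction}

Fix an odd integer $n=2m+1\geq3$ and a signature $(r_1,r_2)$ with $r_1+2r_2=n$. Among $S_n$-fields of this signature, the heuristics of Cohen--Lenstra, Cohen--Martinet, and Malle (see \cite{Malle}) predict that the $2$-torsion subgroup of the class group has mean size $1+2^{1-r_1-r_2}$. Bhargava \cite{Bh} proved this for $n=3$. Ho, Shankar, and Varma \cite{HSV} obtained evidence in every odd degree by averaging over the rings attached to binary forms. The purpose of this paper is to give a simpler proof of their results.

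We begin with the families. Let $U$ be the space of forms $f=f_0x^n+f_1x^{n-1}y+\dots+f_ny^n$, and let $\Delta$ be the discriminant. An irreducible $f\in U(\Z)$ defines an order $R_f$ of discriminant $\Delta(f)$ in a field of degree $n$ (see \S\ref{sec:rings}). The \emph{height} and the \emph{Julia invariant} of $f$ are
\[
H(f)=\max_i|f_i|,\qquad J(f)=\min\,\bigl|\Disc(|\ell_1|^2+\dots+|\ell_n|^2)\bigr|^{n/4},
\]
where the minimum is over all factorizations $f=\ell_1\cdots\ell_n$ into complex linear forms.

For each prime $p$, let $\Sigma_p\subset U(\Z_p)$ be a nonempty open set of primitive forms with $\Delta\ne0$, whose boundary has measure zero. The collection $\Sigma=(\Sigma_p)$ is \emph{acceptable} if, for all large $p$, the set $\Sigma_p$ contains every $f$ with $p^2\nmid\Delta(f)$. It is \emph{very large} if, for all large $p$, the set $\Sigma_p$ contains every primitive $f$ with $\Delta(f)\neq0$. Let $\cU(\Sigma)$ be the set of irreducible integral forms lying in every $\Sigma_p$. For an order $\cO$, write $\Cl_2(\cO)$, $\Cl_2^+(\cO)$, and $\cI_2(\cO)$ for the $2$-torsion in its class group, its narrow class group, and its group of invertible fractional ideals. An upper bound on an average always refers to the limit superior.

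\begin{theorem}[{\cite[Theorems 6 and 6.2]{HSV}}]\label{thm:main}
Let $\Sigma$ be acceptable. Order the forms in $\cU(\Sigma)$ of signature $(r_1,r_2)$ by height or, if $\Sigma$ is $\SL_2$-invariant, order their $\SL_2(\Z)$-orbits by Julia invariant. Then each of
\[
\textup{(a)}\ \ |\Cl_2(R_f)|-2^{1-r_1-r_2}|\cI_2(R_f)|,\qquad
\textup{(b)}\ \ |\Cl_2^+(R_f)|-2^{-r_2}|\cI_2(R_f)|
\]
has average at most $1$. Both averages equal $1$ if $\Sigma$ is very large, or if the tail estimate \textup{(T)} of \S\ref{sec:bounded} holds.
\end{theorem}

Either of the conjectural estimates in \cite[\S5.2]{HSV} implies (T). Maximality of $R_f$ is an acceptable condition, and it makes $\cI_2(R_f)$ trivial. For maximal cubic orders, (T) is a theorem of Bhargava. This gives the following.

\begin{corollary}[{\cite[Theorems 2 and 3]{HSV}}]
In either ordering, the averages of $|\Cl_2(R_f)|$ and $|\Cl_2^+(R_f)|$ over maximal orders $R_f$ of signature $(r_1,r_2)$ are at most $1+2^{1-r_1-r_2}$ and $1+2^{-r_2}$, respectively. Equality holds under \textup{(T)}, and unconditionally for $n=3$. The same is true in any nonempty subfamily defined by finitely many local conditions.
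\end{corollary}

The main application concerns the parity of class numbers.

\begin{theorem}[{\cite[Theorem 4]{HSV}}]\label{thm:odd}
Let $S$ be a finite set of primes, and for $p\in S$ let $M_p$ be an \'etale $\Q_p$-algebra of degree $n$. There are $\gg X^{(n+1)/(2n-2)}$ isomorphism classes of degree $n$ $S_n$-fields $K$ with signature $(r_1,r_2)$, with $|\Disc K|<X$, with $K\otimes\Q_p\cong M_p$ for all $p\in S$, and with odd class number. If $r_2\ge1$, the same holds for fields with odd narrow class number; such fields have units of every signature.
\end{theorem}

The deduction of Theorem \ref{thm:odd} in \cite[\S6.3]{HSV} uses forms with $R_f$ maximal, and for some $M_p$ there are none. For example, $R_f\otimes\Z_2\not\cong\Z_2^5$, because $\bP^1(\F_2)$ has only three points. We cover every $M_p$ by enlarging $R_f$ at the primes of $S$.

\medskip

The proof in \cite{HSV}, which extends the cubic case \cite{Bh,BV}, counts the orbits of pairs of symmetric matrices in Wood's parametrization \cite{Wood2}. It depends on three cusp analyses. The first \cite[Proposition 4.3]{HSV} bounds the non-distinguished orbits, using a combinatorial criterion from \cite{BS5}. The second is the tail estimate of Bhargava--Shankar--Wang \cite{BSW} for forms whose discriminant is divisible by the square of a large prime. Its proof uses the first, and then studies distinguished orbits deeper in the cusp by means of a hyperdeterminant. The third is the count of forms by Julia invariant due to Bhargava--Yang \cite{BY}. Later work carries these methods to other families \cite{Siad,Sw1}, to distinguished orbits \cite{SSSV,Sw2}, and to global fields \cite{BSWglobal}.

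We keep the parametrization, Bhargava's averaging method, and the local mass computation, and we replace all three analyses by Lemma \ref{lem:box}. The matrix entries that can be forced to vanish in the cusp are in bijection with the positive roots of $\SL_n$. The loss caused by each entry is cancelled by the factor of the Haar measure belonging to its root. What remains is concentrated in two places: a compact part of $\SL_n(\Z)\backslash\SL_n(\R)$, and a region where the upper left $m\times m$ blocks vanish and the first $m$ rows are bounded. The second region contains only distinguished orbits, which gives the first result. It allows only finitely many choices of the first $m$ rows, which gives the second. A parameter $t$ in the lemma gives the third. We do not recover the power-saving error terms of those papers, and the theorems do not need them.

Besides basic algebraic number theory, we use Siegel sets, the volume of $\SL_n(\Z)\backslash\SL_n(\R)$, Hilbert irreducibility, Ekedahl's sieve, and the uniqueness of Julia's covariant. Bhargava's tail estimate is used only for the unconditional equality when $n=3$. No result of \cite{HSV,BSW,BY,Wood2} is assumed.

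Section \ref{sec:param} contains the algebra. Section \ref{sec:count} proves the inequality and counts orbits. Section \ref{sec:sieve} carries out the sieves, and Section \ref{sec:proof} computes volumes and proves the theorems.

\section{Parametrization of $2$-torsion ideal classes}\label{sec:param}

Apart from the use of orders larger than $R_f$, the results of this section are known \cite{Nak,Wood1,Wood2,BG,HSV,BSW}. We include short proofs.

\subsection{Rings associated to binary forms}\label{sec:rings}

Let $T$ be $\Z$, $\Z_p$, or a field of characteristic zero, and let $k$ be its fraction field. Let $f\in U(T)$ be primitive with $f_0\Delta(f)\ne0$. Put $K=k[\theta]/(f(\theta,1))$ and $\eta_i=f_0\theta^i+f_1\theta^{i-1}+\dots+f_i$. Then $R_f=\langle1,\eta_1,\dots,\eta_{n-1}\rangle_T$ is a ring of discriminant $\Delta(f)$ \cite[Proposition 1.1]{Nak}. We have
\begin{equation}\label{eq:euler}
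\frac{f(x,1)}{x-\theta}=\sum_{i=0}^{n-1}\eta_ix^{n-1-i}.
\end{equation}
Set $\tau(u)=\Tr_{K/k}\bigl(u/\partial_xf(\theta,1)\bigr)$. By \eqref{eq:euler} and Euler's formula, the bases $\eta_0,\dots,\eta_{n-1}$ and $\theta^{n-1},\dots,1$ are dual under the pairing $\tau(uw)$.

The norm $\Nm(I)$ of a fractional ideal is the determinant of a basis of $I$ relative to that of $R_f$. It is defined up to $T^\times$, and is multiplicative when one factor is invertible.

\begin{lemma}\label{lem:If}
The ideal $I_f=R_f+\theta R_f$ is invertible of norm $1/f_0$, and the dual of $R_f$ under $\tau(uw)$ is $I_f^{n-2}$.
\end{lemma}

\begin{proof}
We have $\theta\eta_i=\eta_{i+1}-f_{i+1}$ and $\eta_n=0$. So $I_f$ has basis $1,\theta,\eta_2,\dots,\eta_{n-1}$. Its product with the ideal $(\eta_0,\dots,\eta_{n-1})$ lies in $R_f$ and contains every $f_i$, hence equals $R_f$. The dual of $R_f$ is an $R_f$-module with $T$-basis $1,\theta,\dots,\theta^{n-2},f_0\theta^{n-1}$. Since $f_0\theta\in R_f$, it is generated over $R_f$ by $1,\dots,\theta^{n-2}$.
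\end{proof}

\subsection{Pairs of symmetric matrices}

Let $V$ be the space of pairs $v=(A,B)$ of symmetric $n\times n$ matrices. The group $\SL_n$ acts by $gv=(gAg^t,gBg^t)$, and preserves the \emph{invariant} $\pi(v)=(-1)^m\det(Ax-By)\in U$.

Suppose that $v\in V(k)$ and $\pi(v)\in k^\times f$. Letting $\theta$ act by the self-adjoint operator $A^{-1}B$ identifies $k^n$ with $K$, and then
\begin{equation}\label{eq:forms}
A(u,w)=\tau(uw/\delta),\qquad B(u,w)=\tau(\theta uw/\delta)
\end{equation}
for some $\delta\in K^\times$. An isomorphism between the pairs given by $\delta$ and $\delta'$ commutes with $\theta$, so it is multiplication by some $\kappa$ with $\delta'=\kappa^2\delta$. In particular, as $n$ is odd, $v$ has trivial stabilizer in $\SL_n(k)$ when $f$ is irreducible.

Let $I$ be a fractional ideal of $R_f$, and let $v(I,\delta)$ be the pair \eqref{eq:forms} written in a basis of $I\,I_f^{m-1}$. Then
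\begin{equation}\label{eq:two}
v(I,\delta)\in V(T)\iff I^2\subset\delta R_f,\qquad\qquad
\pi(v(I,\delta))=\frac{\Nm(I)^2}{\Nm(\delta)}\,f .
\end{equation}
Indeed, the pair is integral exactly when $\tau$ is integral on the $R_f$-module $\delta^{-1}I^2I_f^{n-2}$, so the first claim follows from Lemma \ref{lem:If}. The form $\tau(uw)$ has determinant $(-1)^mf_0^{-n}$ on the powers of $\theta$, hence $(-1)^mf_0^{n-2}$ on $R_f$. Thus $(-1)^m\det A=f_0\Nm(I)^2/\Nm(\delta)$, which is the second claim.

Let $\cO\supset R_f$ be an order whose index is, up to $T^\times$, the positive integer $d$. Only $\cO=R_f$ and $d=1$ are needed for Theorem \ref{thm:main}. Let $\rH(\cO)$ be the group of pairs $(I,\delta)$, where $I$ is a fractional $\cO$-ideal, $I^2=\delta\cO$, and $\Nm(\delta)\in k^{\times2}$, modulo the pairs $(\kappa\cO,\kappa^2)$ with $\kappa\in K^\times$.

\begin{prop}\label{prop:param}
The map $(I,\delta)\mapsto v(I,\delta/d)$ injects $\rH(\cO)$ into the set of $\SL_n(T)$-orbits on $V(T)$ with invariant $d^{n-2}f$. Call the orbits in its image \emph{projective for $\cO$}. Their stabilizer is $\{\kappa\in\cO^\times:\kappa^2=1,\ \Nm(\kappa)=1\}$. Every $v\in V(T)$ with invariant $f$ is some $v(I,\delta)$, and is projective for $R_f$ if and only if $I$ is invertible.
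\end{prop}

\begin{proof}
Since $d\cO\subset R_f$, the pair $v(I,\delta/d)$ is integral. Since $I$ is locally a multiple of $\cO$, the square $d^2\Nm(I)^2/\Nm(\delta)$ is a unit. So the invariant is $d^{n-2}f$ in a suitable basis. Such a basis is unique up to $\pm\SL_n(T)$, and $-1$ acts trivially. The description of isomorphisms above gives the injectivity and the stabilizer.

Now let $v\in V(T)$ have invariant $f$. By \eqref{eq:euler}, the $\eta_i$ act on $k^n$ as the coefficients of
\begin{equation}\label{eq:adj}
(-1)^m\adj(Ax-B)\,A .
\end{equation}
Hence $T^n$ is a fractional ideal of $R_f$, which we can write as $I\,I_f^{m-1}$. If $I$ is invertible, \eqref{eq:two} shows that $I^2\subset\delta R_f$ have the same norm, so they are equal.
\end{proof}

For $T=\R$ and $f$ of signature $(r_1,r_2)$, there are thus $2^{r_1-1}$ orbits with invariant $f$, indexed by the signs of $\delta$. Each has a stabilizer of order $2^{r_1+r_2-1}$. Call the orbit with $\delta$ totally positive the \emph{positive} one.

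\subsection{Distinguished pairs}

A pair is \emph{distinguished} over $k$ (``reducible'' in \cite{HSV}) if some $m$-dimensional subspace of $k^n$ is isotropic for both $A$ and $B$.

\begin{lemma}\label{lem:dist}
The $m$-dimensional subspaces isotropic for both forms \eqref{eq:forms} are the spaces $\kappa\langle1,\theta,\dots,\theta^{m-1}\rangle$ with $\kappa^2\in k^\times\delta$. If $f$ is irreducible, there is at most one.
\end{lemma}

\begin{proof}
These spaces are isotropic because $\tau(\theta^i)=0$ for $i\le n-2$. Conversely, let $L$ be isotropic of dimension $m$. Its orthogonal complement for $A$ has dimension $m+1$ and contains $L$ and $\theta L$. So, given $\theta^i\kappa\in L$, the requirement $\theta^{i+1}\kappa\in L$ is one linear condition on $\kappa$. Hence there is $\kappa\ne0$ with $\kappa,\theta\kappa,\dots,\theta^{m-1}\kappa\in L$. Then $\tau(\theta^i\kappa^2/\delta)=0$ for $i\le n-2$, so $\kappa^2/\delta$ lies in $k$. It is nonzero since $K$ is reduced, and so $L$ has the stated form. If $K$ is a field, its odd degree makes $\kappa$ unique up to $k^\times$.
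\end{proof}

\begin{prop}\label{prop:number}
Let $T=\Z$ and let $f$ be irreducible of signature $(r_1,r_2)$. The number of non-distinguished orbits projective for $\cO$ is $2^{r_1+r_2-1}|\Cl_2(\cO)|-|\cI_2(\cO)|$. The number of these that are positive is $2^{r_2}|\Cl_2^+(\cO)|-|\cI_2(\cO)|$.
\end{prop}

\begin{proof}
Without the condition on $\Nm(\delta)$, the group of pairs is an extension of $\Cl_2(\cO)$ by $\cO^\times/\cO^{\times2}$, which has order $2^{r_1+r_2}$. The condition selects one of $\pm\delta$. Hence $|\rH(\cO)|=2^{r_1+r_2-1}|\Cl_2(\cO)|$.

The pairs with $\delta$ totally positive, modulo totally positive $\kappa$, form an extension of $\Cl_2^+(\cO)$ by $E/E^2$, where $E\cong\Z^{r_1+r_2-1}$ is the group of totally positive units. Allowing all $\kappa$ divides the order by $2^{r_1-1}$, the number of sign vectors up to $\pm1$. This leaves $2^{r_2}|\Cl_2^+(\cO)|$.

Since $n$ is odd and $\Nm(\delta)$ is a square, Lemma \ref{lem:dist} shows that $(I,\delta)$ gives a distinguished orbit exactly when $\delta$ is a square. These classes are represented uniquely by the pairs $(I,1)$ with $I\in\cI_2(\cO)$.
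\end{proof}

\subsection{Lifting forms to pairs}\label{sec:lift}

Let $C$ be an $m\times(m+1)$ matrix of linear forms, and let $z$ be its vector of signed maximal minors. Then
\begin{equation}\label{eq:block}
Ax-By=\begin{pmatrix}0&C\\ C^t&E\end{pmatrix}\quad\Longrightarrow\quad\pi(A,B)=z^tEz,
\end{equation}
as one sees by reducing $C$ to $(1_m\ \,0)$ over $k(x,y)$.

Let $q$ be odd, and suppose that $f_{n-1}=qb$ and $f_n=q^2c$. Give $C$ the entries $C_{ii}=y$ and $C_{i,i+1}=-x$, except that $C_{mm}=qy$, and zeros elsewhere. Then $z=\pm(x^m,x^{m-1}y,\dots,xy^{m-1},qy^m)$. Let the nonzero entries of $E$ be
\[
E_{ii}=f_{2i-2}x+f_{2i-1}y\ \ (i\le m),\qquad E_{m+1,m+1}=bx+cy,\qquad E_{m,m+1}=E_{m+1,m}=\tfrac{1-q}{2}\,by .
\]
By \eqref{eq:block}, the resulting pair $e_q(f)$ has invariant $f$. This is a version of the lift in \cite{BSW}. In particular, $e_1$ is a polynomial section of $\pi$ over $\Z$.

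\begin{lemma}\label{lem:irred}
The polynomial $\Delta\circ\pi$ is irreducible over $\bC$.
\end{lemma}

\begin{proof}
Every factor $P$ is invariant, since $\SL_n(\bC)$ is connected and has no nontrivial characters. The generic fiber of $\pi$ is a single orbit by Proposition \ref{prop:param}, so $P=P\circ e_1\circ\pi$. A proper factorization would therefore give one of the irreducible polynomial $\Delta$.
\end{proof}

\section{Counting orbits of pairs of symmetric matrices}\label{sec:count}

Let $V(\Z)^\irr$ be the set of integral pairs, distinguished or not, whose invariant is irreducible over $\Q$.

\subsection{Lattice points in a box}

Given $t\ge1$ and $0<\lambda_1\le\dots\le\lambda_n$, consider the box
\begin{equation}\label{eq:box}
|a_{ij}|\le\lambda_i\lambda_j/t,\qquad |b_{ij}|\le t\lambda_i\lambda_j .
\end{equation}
Denote the bounds on the antidiagonal of $A$, and just above the antidiagonal of $B$, by
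\[
\alpha_i=\alpha_{n+1-i}=\lambda_i\lambda_{n+1-i}/t\quad(1\le i\le n),\qquad
\beta_i=\beta_{n-i}=t\lambda_i\lambda_{n-i}\quad(1\le i<n).
\]
These entries also play a central role in the counts of distinguished orbits in \cite{BSW,Sw2}. Put $\mu=\max(\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m)$.

\begin{lemma}\label{lem:box}
Suppose that the box \eqref{eq:box} contains $N\ge1$ points of $V(\Z)^\irr$. Then every $\alpha_i$ and $\beta_i$ is at least $1$, and
\[
N\prod_{i<j}\frac{\lambda_i}{\lambda_j}\ \ll_n\ (\lambda_1\cdots\lambda_n)^{2n+2}\Bigl(\frac{\lambda_1}{\lambda_n}+\frac{t^{2/3}}{\mu^{1/3}}\Bigr).
\]
\end{lemma}

\begin{proof}
Take an integral point of the box. If $\alpha_i<1$, then $A$ has a zero block of size $i\times(n+1-i)$, so $\det A=0$. If $\beta_i<1$, then $A$ and $B$ share a zero block of size $i\times(n-i)$, so $\det(Ax-By)$ factors. Neither can happen for a point of $V(\Z)^\irr$.

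The product of the bounds in \eqref{eq:box}, over $i\le j$, is $(\lambda_1\cdots\lambda_n)^{2n+2}$. Up to a constant, $N$ is at most this product times a factor $\max(1,1/s)$ for each bound $s$. By the first assertion, $s<1$ is possible only for the $a_{ij}$ with $i+j\le n$ and the $b_{ij}$ with $i+j<n$. These entries are in bijection with the pairs $i<j$, as follows:
\[
\begin{array}{c|c|c}
\text{pair }i<j&\text{entry}&\text{its bound}\\ \hline
i+j>n&a_{n+1-j,\,i}&\alpha_j\lambda_i/\lambda_j\\
i+j\le n&b_{i,\,n-j}&\beta_j\lambda_i/\lambda_j
\end{array}
\]
Multiply the factor for each entry by the matching $\lambda_i/\lambda_j$. This shows that the left side in the lemma is $\ll(\lambda_1\cdots\lambda_n)^{2n+2}W$, where
\[
W=\prod_{\substack{i<j\\ i+j>n}}\max\Bigl(\frac{\lambda_i}{\lambda_j},\frac1{\alpha_j}\Bigr)
\prod_{\substack{i<j\\ i+j\le n}}\max\Bigl(\frac{\lambda_i}{\lambda_j},\frac1{\beta_j}\Bigr).
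\]
Every factor is at most $1$, so $W$ is at most any one of them. For $1\le i\le m$ we have
\[
\frac{\lambda_1}{\lambda_{n-i}}=\frac{t\lambda_1\lambda_i}{\beta_i}\le\frac{t^2\alpha_1}{\beta_i},\qquad
\frac{\lambda_i}{\lambda_{n+1-i}}=\frac{\lambda_i^2}{t\alpha_i}\le\frac{\beta_m}{\alpha_i}.
\]
The factors for $(1,n)$, $(1,n-i)$, and $(i,n+1-i)$ therefore give
\[
W\le\max(\lambda_1/\lambda_n,\,1/\alpha_1),\qquad W\le t^2\alpha_1/\beta_i,\qquad W\le\beta_m/\alpha_i .
\]
If $W>\lambda_1/\lambda_n$, we obtain in turn $\alpha_1\le W^{-1}$, $\beta_i\le t^2W^{-2}$, and $\alpha_i\le t^2W^{-3}$. Thus $W^3\le t^2/\mu$.
\end{proof}

\subsection{Averaging}

Put $G=\SL_n(\R)$ and $\Gamma=\SL_n(\Z)$. Real and $p$-adic measures on $\SL_n$, $U$, and $V$ are those given by generators over $\Z$ of the invariant differential forms of top degree. Let $V^\circ\subset V(\R)$ be the set where the invariant has $f_0\Delta\ne0$. Fix a $G$-invariant set $\Omega\subset V^\circ$ whose boundary has measure zero and for which $\pi(\Omega)$ is bounded. In place of a fundamental set for $G$ on $\Omega$, we use a cutoff function.

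\begin{lemma}\label{lem:psi}
There is a compactly supported Riemann integrable function $\psi\ge0$ on $V(\R)$ with $\int_G\psi(gv)\,dg=1_\Omega(v)$ for all $v$.
\end{lemma}

\begin{proof}
Let $v\in\Omega$. By \eqref{eq:forms}, the quadratic form $Ax-By$ is a sum of terms $\ell(x,y)z^2$ and $\mathrm{Re}(\ell(x,y)z^2)$, in suitable real and complex coordinates $z$. Rescale the coordinates so that the linear forms $\ell$ all have the same norm and the change of variables lies in $G$. The product of the $\ell$, with their conjugates in the complex case, is $\pm\pi(v)$, so this norm is bounded. Thus a fixed ball meets every orbit in $\Omega$.

Take a continuous compactly supported $\psi_0\ge0$ equal to $1$ near this ball. Then $\Psi(v)=\int_G\psi_0(gv)\,dg$ is bounded away from zero on $\Omega$. The eigenvectors of $A^{-1}B$, normalized by $A(u,u)=1$, form a basis of $\bC^n$ that is unique up to signs and order and varies continuously on $V^\circ$ (compare \cite[\S3.4]{LT}). So $g$ stays bounded when $v$ and $gv$ stay in a compact subset of $V^\circ$. It follows that $\Psi$ is finite and continuous on $V^\circ$. Take $\psi=1_\Omega\psi_0/\Psi$.
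\end{proof}

Put $c(\Omega)=\Vol(\Gamma\backslash G)\int\psi$. For a $\Gamma$-invariant set $\cV\subset V(\Z)^\irr$, let $N(\cV;X)$ be the number of $\Gamma$-orbits on $\cV\cap X^{1/n}\Omega$.

A subset $\cV$ of $\Z^r$ has \emph{upper density at most $\rho$} if $\limsup_{Y\to\infty}|\cV\cap Y\mathcal B|/\Vol(Y\mathcal B)\le\rho$ for every box $\mathcal B$. Lower density and density are defined likewise. An integral pair is \emph{$M$-split} if the upper left $m\times m$ blocks of $A$ and $B$ vanish, and the entries of their first $m$ rows are at most $M$ in absolute value. Such a pair is distinguished.

\begin{thm}\label{thm:count}
\leavevmode
\begin{itemize}
\item[\textup{(a)}] For $t\ge1$, there are $O_n(t^{2/3}X^{n+1})$ orbits of $\Gamma$ on $V(\Z)^\irr$ whose invariant $f$ satisfies $H(f(tx,y/t))<X$.
\item[\textup{(b)}] If $\cV$ has lower density at least $\rho$, then $\liminf N(\cV;X)/X^{n+1}\ge\rho\,c(\Omega)$.
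\item[\textup{(c)}] If $\cV$ has upper density at most $\rho$ and contains no $M$-split pair, then
\[
\limsup N(\cV;X)/X^{n+1}\le\rho\,c(\Omega)+\varepsilon(M),
\]
where $\varepsilon(M)$ is independent of $\cV$ and tends to $0$ as $M\to\infty$. In particular, $\varepsilon(M)$ may be omitted if $\cV$ contains no distinguished pair.
\end{itemize}
\end{thm}

\begin{proof}
Let $\cF$ be a fundamental domain for $\Gamma\backslash G$. Points of $\cV$ have trivial stabilizer in $\Gamma$, so unfolding gives
\[
\frac{N(\cV;X)}{X^{n+1}}=\int_\cF P_X(g)\,dg,\qquad
P_X(g)=\frac1{X^{n+1}}\sum_{v\in\cV}\psi(X^{-1/n}g^{-1}v).
\]
Since $\dim V=n(n+1)$, each $P_X(g)$ is a Riemann sum restricted to $\cV$. Fatou's lemma gives (b).

Choose $\cF$ inside a Siegel set. Thus $g=uak$, where $u$ is bounded and lower unipotent, $k$ is orthogonal, and $a$ is diagonal with $0<a_i\le2a_{i+1}$. Up to a constant, $dg=\chi(a)\,du\,d^\times a\,dk$ with $\chi(a)=\prod_{i<j}a_i/a_j$. Since $a^{-1}ua$ is bounded, every $v$ contributing to $P_X(g)$ lies in the box \eqref{eq:box} with $t=1$ and $\lambda_i=C\,2^iX^{1/(2n)}a_i$, for a constant $C$. Lemma \ref{lem:box} gives
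\begin{equation}\label{eq:dom}
P_X(g)\,\chi(a)\ll\frac{a_1}{a_n}+t^{2/3}\mu^{-1/3}\,1_{\{\text{all }\alpha_i,\beta_i\ge1\}} .
\end{equation}

The first term is $\prod_i a_i/a_{i+1}$, which is independent of $X$ and integrable against $d^\times a$. For the second, note that $\prod\lambda_i$ is fixed, and that the $\alpha_i$ and $\beta_i$ with $i\le m$ then determine $\lambda_{m+1},\lambda_m,\lambda_{m+2},\lambda_{m-1},\dots$ in turn. So their logarithms are affine coordinates for $\log a$, with Jacobian depending only on $n$. The integral of the second term is therefore at most a constant times
\begin{equation}\label{eq:int}
t^{2/3}\int_{[0,\infty)^{2m}}e^{-\max(s_1,\dots,s_{2m})/3}\,ds\ \ll\ t^{2/3}.
\end{equation}
For (a), take $\Omega=\{v\in V^\circ:H(\pi(v))<1\}$ and replace $\psi(A,B)$ by $\psi(tA,B/t)$. Then \eqref{eq:dom} holds with the given $t$, and (a) follows.

For (c), take $t=1$ and suppose that $\mu^m\le M$. The entries in the first $m$ rows are then bounded by
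\[
\lambda_m\lambda_n=\frac{\alpha_1\cdots\alpha_m}{\beta_1\cdots\beta_{m-1}}\le M .
\]
As $\lambda_n\gg X^{1/(2n)}$, this also forces $\lambda_m<1$ once $X$ is large in terms of $M$. Every integral point of the box is then $M$-split, so $P_X(g)=0$. We may therefore restrict the second term of \eqref{eq:dom} to $\mu^m>M$. Thus $P_X\le h+h_X$, where $h$ is a fixed integrable function and $\int h_X$ is bounded by a tail $\varepsilon(M)$ of the convergent integral \eqref{eq:int}. The reverse Fatou lemma, applied to $\min(P_X,h)$, gives (c).
\end{proof}

\section{Sieving to acceptable families and projective pairs}\label{sec:sieve}

Call a sequence of sets $E_M\subset\Z^r$ \emph{negligible} if
\[
\lim_{M\to\infty}\limsup_{Y\to\infty}Y^{-r}\,|E_M\cap[-Y,Y]^r|=0 .
\]
Consider a subset of $\Z^r$ defined by one $p$-adic condition for each $p$, with boundaries of measure zero. By the Chinese remainder theorem, its upper density is at most the product of the local volumes. It has exactly this density if the points failing a condition at some $p>M$ are negligible.

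We use two standard facts. First, thin subsets of $\Z^r$ have density zero \cite[Theorem 3.4.4]{Serre}. Second, for two coprime integer polynomials, the points where both are divisible by some prime $p>M$ are negligible (Ekedahl; see \cite[Lemma 21]{PS}). Say that $p^2$ \emph{strongly divides} $P(v)$ if $p^2\mid P(v')$ for all $v'\equiv v\pmod p$. Then $P$ and its partial derivatives vanish at $v$ modulo $p$. So for an irreducible polynomial $P$, such as $\Delta$ or $\Delta\circ\pi$, strong divisibility at some $p>M$ is negligible.

\begin{lemma}\label{lem:thin}
The following have density zero: the integral forms that do not define an $S_n$-field, the integral pairs with such an invariant, and the distinguished integral pairs.
\end{lemma}

\begin{proof}
The generic form has Galois group $S_n$. So does the invariant of the generic pair, because $\pi$ has a section. The first two sets are therefore thin.

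The variety of $(v,L)$, with $L$ an isotropic $m$-dimensional subspace for $v$, is a vector bundle over a Grassmannian. It is irreducible of dimension $m(m+1)+(\dim V-m(m+1))=\dim V$. Only scalars preserve $\langle1,\dots,\theta^{m-1}\rangle$, so by Lemma \ref{lem:dist} a generic complex $v$ has $2^{n-1}$ such subspaces. The projection to $V$ thus has degree greater than $1$, and the image of the rational points is thin.
\end{proof}

\subsection{Binary forms}

The next result is due to Bhargava--Shankar--Wang \cite{BSW}, as is the idea of proving it by lifting forms to distinguished pairs.

\begin{prop}\label{prop:forms}
The forms $f\in U(\Z)$ with $p^2\mid\Delta(f)$ for some $p>M$ are negligible. Consequently, if $\Sigma$ is acceptable, then $\cU(\Sigma)$ has density $\prod_p\Vol(\Sigma_p)>0$.
\end{prop}

\begin{proof}
We may assume that $f$ is irreducible, that $p$ is odd, and that $p^2$ divides $\Delta(f)$ but not strongly. The differential of $\Delta$ at $f$ is then nonzero modulo $p$. The restriction of $\Delta$ to $f_n=0$ is divisible by $f_{n-1}^2$, so
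\[
\Delta\equiv f_n\,P(f_0,\dots,f_{n-2})\pmod{(f_{n-1},f_n)^2}
\]
for some polynomial $P$. By $\SL_2$-invariance, the differential of $\Delta$ at a form with a multiple root is thus a multiple of evaluation at that root. Hence $f$ has a unique multiple root modulo $p$, which is rational. Move it to $(0:1)$ by $\SL_2(\Z)$. The congruence then gives $p\mid f_{n-1}$ and $p^2\mid f_n$.

The pair $e_p(f)$ is now integral and distinguished, and the $m$th row of $Ax-By$ is $(0,\dots,0,py,-x)$. So, writing $L$ for its unique rational isotropic $m$-dimensional subspace, it satisfies:
\begin{quote}
$(*_p)$\quad for some $(x:y)\in\bP^1(\F_p)$, the matrix $Ax-By$ kills a primitive vector of $L\cap\Z^n$ modulo $p$.
\end{quote}
This property is invariant under $\Gamma$ and under $\SL_2(\Z)$. The original form is therefore the invariant of a distinguished pair with $(*_p)$.

Fix $M'$, and suppose that an $M'$-split pair in $V(\Z)^\irr$ satisfies $(*_p)$. The maximal minors of its block $C$ in \eqref{eq:block} then have a common zero in $\bP^1(\F_p)$. They have no common factor over $\Q$, because $z^tEz$ is irreducible. So each $C$ allows only finitely many $p$, and there are only finitely many $C$.

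For $M$ large in terms of $M'$, the set of distinguished pairs in $V(\Z)^\irr$ satisfying $(*_p)$ for some $p>M$ thus contains no $M'$-split pair. It has density zero by Lemma \ref{lem:thin}. By Theorem \ref{thm:count}(c), it has at most $(\varepsilon(M')+o(1))X^{n+1}$ orbits with invariant of height less than $X$. This proves the first assertion, and hence the density. The first assertion also shows that $\prod_{p>M}\Vol(\Sigma_p)\to1$, so the density is positive.
\end{proof}

\subsection{Projective pairs}\label{sec:proj}

Let $\Sigma$ be acceptable and let $S$ be a finite set of primes, which is empty for Theorem \ref{thm:main}. Let $\cO_f$ be the order that is maximal at the primes of $S$ and agrees with $R_f$ elsewhere. We use the same notation over $\Z_p$. Assume that $[\cO_f:R_f]$ is constant on $\Sigma_p$ for each $p\in S$, so that it takes a constant value $d$ on $\cU(\Sigma)$.

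Let $\cV(\Sigma)$ be the set of non-distinguished integral pairs that have invariant $d^{n-2}f$ and are projective for $\cO_f$, for some $f\in\cU(\Sigma)$. Let $\Lambda_p$ be the set of all pairs over $\Z_p$ that have invariant $d^{n-2}f$ and are projective for $\cO_f$, for some $f\in\Sigma_p$ with $f_0\ne0$.

\begin{prop}\label{prop:pairs}
The set $\cV(\Sigma)$ has upper density at most $\prod_p\Vol(\Lambda_p)$. It has this density if $\Sigma$ is very large and $S$ is empty.
\end{prop}

\begin{proof}
Projectivity over $\Z_p$ is locally constant where $f\in\Sigma_p$ and $f_0\ne0$. Indeed, fix a cyclic vector for $A^{-1}B$ and use the powers of $\theta$ as coordinates. Then $\delta$ and the multiplication vary continuously, so all the lattices involved are locally constant. Since $\pi$ is a submersion almost everywhere, the boundary of $\Lambda_p$ has measure zero. This gives the upper bound.

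Now let $\Sigma$ be very large and $S$ empty. Invertibility is a local property, so $\cV(\Sigma)$ consists of the integral points lying in every $\Lambda_p$, apart from a set of density zero (Lemma \ref{lem:thin}). Let $p$ be large and $v\in V(\Z)^\irr\setminus\Lambda_p$, with invariant $f$. By Proposition \ref{prop:param}, either $p\mid f$, or $\Z_p^n$ is not a cyclic module over $R_f\otimes\Z_p$. By \eqref{eq:adj} and Nakayama's lemma, these conditions depend only on $v$ modulo $p$. Each forces $p^2\mid\Delta(f)$, the second because $R_f$ is then nonmaximal at $p$. So $p^2$ strongly divides $\Delta(\pi(v))$, and such $v$ are negligible.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The product of local volumes}

This computation follows \cite{BS,BV,HSV}.

\begin{lemma}\label{lem:jac}
There is $j\in\Q^\times$ such that, for $T=\R$ or $\Z_p$ with its usual absolute value, and for all measurable $\phi\ge0$,
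\[
\int_{V(T)}\phi(v)\,dv=|j|\int_{U(T)}\ \sum_{v\in\SL_n(T)\backslash\pi^{-1}(f)}\frac1{|\Stab(v)|}\int_{\SL_n(T)}\phi(gv)\,dg\,df .
\]
\end{lemma}

\begin{proof}
At a complex pair $v$ with $\Delta\ne0$, the differentials of the orbit map and of $\pi$ give an exact sequence $0\to\mathfrak{sl}_n\to V\to U\to0$. To see this, diagonalize $Ax-By$, with entries $\ell_i$. The stabilizer is finite, the forms $xf/\ell_i$ and $yf/\ell_i$ span $U$, and the dimensions add up.

The determinant $j(v)$ of this sequence, in integral bases, is defined over $\Q$. It is regular and nowhere zero on $\{\Delta\circ\pi\neq0\}$, so by Lemma \ref{lem:irred} it is a constant times a power of $\Delta\circ\pi$. It is homogeneous of degree $(n^2-1)-(n-1)(n+1)=0$, hence constant. The formula is now integration along the fibers of $\pi$.
\end{proof}

Keep the notation of \S\ref{sec:proj}. Over $\Z_p$ invertible ideals are principal, so $\rH(\cO_f)$ is the kernel of the norm $\cO_f^\times/\cO_f^{\times2}\to\Z_p^\times/\Z_p^{\times2}$. The stabilizer is the kernel of the norm $\cO_f^\times[2]\to\Z_p^\times[2]$. Both maps are onto because $n$ is odd. A product $E$ of $\Z_p^r$ and a finite abelian group has $|E/2E|/|E[2]|=|2|_p^{-r}$. Hence $|\rH(\cO_f)|/|\Stab|=|2|_p^{1-n}$, and
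\[
\Vol(\Lambda_p)=|j|_p\,|2|_p^{1-n}\Vol(\SL_n(\Z_p))\Vol(d^{n-2}\Sigma_p).
\]

Let $D$ be a bounded set of real forms with $\Delta\ne0$ and signature $(r_1,r_2)$, whose boundary has measure zero. For part (a) of Theorem \ref{thm:main}, take $\Omega=V^\circ\cap\pi^{-1}(d^{n-2}D)$ and $\nu=2^{r_1-1}$. For part (b), keep only the positive pairs and take $\nu=1$. In both cases each nonempty fiber of $\pi$ on $\Omega$ consists of $\nu$ orbits, so Lemma \ref{lem:jac} applied to $\psi$ gives
\[
c(\Omega)=|j|\,\nu\,2^{1-r_1-r_2}\Vol(\Gamma\backslash G)\Vol(d^{n-2}D).
\]
By Minkowski and Siegel, $\Vol(\Gamma\backslash G)=\zeta(2)\cdots\zeta(n)=\prod_p\Vol(\SL_n(\Z_p))^{-1}$. The product formula now yields
\begin{equation}\label{eq:product}
c(\Omega)\prod_p\Vol(\Lambda_p)=2^{r_2}\nu\,\Vol(D)\prod_p\Vol(\Sigma_p).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main} for the height}\label{sec:bounded}

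We first state the tail estimate. Let $E_M$ be the set of non-distinguished integral pairs whose invariant defines an $S_n$-field and lies outside $\Sigma_p$ for some $p>M$.
\begin{quote}
(T)\quad One of the following two counts is at most $(\varepsilon_M+o(1))X^{n+1}$, with $\varepsilon_M\to0$ as $M\to\infty$: the number of $\Gamma$-orbits on $E_M$ with $H(\pi(v))<X$, or the number of $\SL_2(\Z)\times\Gamma$-orbits meeting $E_M$ with $J(\pi(v))<X$.
\end{quote}
For large $M$, every $v\in E_M$ has $p^2\mid\Delta(\pi(v))$ for some $p>M$, so each estimate conjectured in \cite[\S5.2]{HSV} implies (T). For $n=3$, Bhargava \cite[Proposition 23]{Bh} shows that $O(Y/p^2)$ of the non-distinguished $\SL_2(\Z)\times\Gamma$-orbits with $|\Delta|<Y$ have an $S_3$-order $R_f$ that is nonmaximal at $p$. Since $|\Delta|\ll J^4$, this gives (T) for families of maximal cubic orders with finitely many local conditions.

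Let $w(f)\geq0$ be the quantity (a) or (b) of Theorem \ref{thm:main}, with $\cO_f$ in place of $R_f$.

\begin{thm}\label{thm:bounded}
Put $\rho=\Vol(D)\prod_p\Vol(\Sigma_p)$. Then
\[
|\cU(\Sigma)\cap XD|=(\rho+o(1))X^{n+1},\qquad
\sum_{f\in\cU(\Sigma)\cap XD}w(f)\le(\rho+o(1))X^{n+1}.
\]
Equality holds if $S$ is empty and either $\Sigma$ is very large or \textup{(T)} holds.
\end{thm}

\begin{proof}
The first formula is Proposition \ref{prop:forms}. By Proposition \ref{prop:number}, the sum equals $N(\cV(\Sigma);X)/(2^{r_2}\nu)$. The upper bound, and equality for very large $\Sigma$, follow from Theorem \ref{thm:count}, Proposition \ref{prop:pairs}, and \eqref{eq:product}.

Assume (T). Since $w\ge0$, it suffices to prove the lower bound for compact $D$. Then $H$ and $J$ are bounded on $D$. Also, each $\SL_2(\Z)$-orbit meets $XD$ in $O(1)$ points, because $\SL_2(\R)$ acts properly on triples of distinct points of $\bP^1(\bC)$. So either version of (T) bounds the $\Gamma$-orbits on $E_M$ with invariant in $XD$.

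Replace $\Sigma_p$, for $p>M$, by the set of all primitive forms with $\Delta\neq0$. The new collection is very large, so its sum is at least $(\rho+o(1))X^{n+1}$. The added forms that define $S_n$-fields contribute $O(\varepsilon_MX^{n+1})+o(X^{n+1})$. The other added forms contribute $o(X^{n+1})$, by Lemma \ref{lem:thin} and Theorem \ref{thm:count}(c). Let $M\to\infty$.
\end{proof}

Taking $S$ empty and $D$ to be the set of forms of the given signature with $H<1$ proves Theorem \ref{thm:main} for the height.

\subsection{Proof of Theorem \ref{thm:main} for the Julia invariant}

When $\Delta(f)\ne0$, the minimum defining $J(f)$ is attained by a unique positive definite form
\[
Q_f=|\ell_1|^2+\dots+|\ell_n|^2=q_0x^2+q_1xy+q_2y^2
\]
(see \cite{SC}). The map $f\mapsto Q_f$ is therefore semialgebraic and $\SL_2(\R)$-equivariant. Every $\SL_2(\Z)$-orbit has a representative with $|q_1|\le q_0\le q_2$.

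For $Z>1$, let $D_Z$ be the set of such representatives of the given signature with $J<1$ and $q_2<Z^4q_0$. It is bounded and semialgebraic. Outside the null set where $|q_1|=q_0$ or $q_0=q_2$, an orbit that meets $XD_Z$ meets it in exactly two points $\pm f$. Apply Theorem \ref{thm:bounded} to $D_Z$ and to this null set. It shows that the number of orbits in $\cU(\Sigma)$ meeting $XD_Z$ is asymptotic to $\frac12\Vol(D_Z)\prod_p\Vol(\Sigma_p)X^{n+1}$, and that Theorem \ref{thm:main} holds for them.

Every other orbit with $J<X$ has a representative with $t^4\le q_2/q_0<16t^4$, for some $t\in\{Z,2Z,4Z,\dots\}$. Since $q_0q_2\ll X^{4/n}$, the coefficients of $x$ and $y$ in each $\ell_i$ are $O(X^{1/n}/t)$ and $O(tX^{1/n})$, respectively. The same bounds hold after replacing $x$ by $x+sy$ for an integer $0\le s\le t^2$. So the orbit contains at least $t^2$ distinct forms $f$ with $H(f(tx,y/t))\ll X$.

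The number of $\Gamma$-orbits on $V(\Z)$ with invariant $f$ is at least $\max(1,w(f))$. By Theorem \ref{thm:count}(a), the remaining $\SL_2(\Z)$-orbits thus contribute
\[
\ll\sum_t t^{-2}\,t^{2/3}X^{n+1}\ll Z^{-4/3}X^{n+1}
\]
to both the numerator and the denominator of the average. Letting $Z\to\infty$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:odd}}

For $p\in S$, choose a monic form over $\Z_p$ that defines $M_p$. Let $\Sigma_p$ be a ball around it on which the algebra and $|\Delta|_p$ are constant; such a ball exists by Krasner's lemma. The index of $R_f$ in the maximal order is then constant on $\Sigma_p$. For $p\notin S$, let $\Sigma_p=\{f:p^2\nmid\Delta(f)\}$. For every $f\in\cU(\Sigma)$, the order $\cO_f$ is the ring of integers of a field with the prescribed completions.

Let $D$ be a closed ball of real forms of signature $(r_1,r_2)$ on which $f_0\Delta\ne0$. By Theorem \ref{thm:bounded}, the set $\cU(\Sigma)\cap XD$ has $\gg X^{n+1}$ elements, and the mean of $|\Cl_2(\cO_f)|$ on it is at most $1+2^{1-r_1-r_2}+o(1)$. So a proportion of at least $1-2^{1-r_1-r_2}-o(1)\ge\frac12-o(1)$ of these forms give an odd class number. Likewise, a proportion of at least $1-2^{-r_2}-o(1)$ give an odd narrow class number. Almost all define $S_n$-fields, and all the discriminants are $O(X^{2n-2})$. It remains to show that each field $K$ arises from $O(1)$ forms. (See \cite{BSW} for a sharper statement when $d=1$.)

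Fix one form $f$ giving $K$. Its roots are bounded, so the basis $\eta_1,\dots,\eta_{n-1}$ of the lattice $R_f/\Z$ in $(K\otimes\R)/\R$ consists of vectors of length $O(X)$. The covolume is $\asymp|\Delta(f)|^{1/2}\asymp X^{n-1}$. By Cramer's rule, vectors of length $O(X)$ have bounded coordinates in this basis. Since $d\cO_K\subset R_f$, only $O(1)$ of them lie in $\cO_K/\Z$.

Any $g\in\cU(\Sigma)\cap XD$ with a root $\theta\in K$ yields two such vectors, the classes of $g_0\theta$ and $g_0\theta^2+g_1\theta$. We claim that they determine $g$. Fix representatives $\xi_1,\xi_2$ of the two classes, and write $\xi_1=g_0\theta+s$ with $s\in\Z$. Then
\[
\xi_1^2\equiv g_0\xi_2+(2s-g_1)\xi_1\pmod\Z,\qquad \Tr\xi_1=ns-g_1 .
\]
Since $n\ge3$, the elements $1,\xi_1,\xi_2$ are linearly independent, and these relations determine $g_0$ and $s$. They therefore determine $\theta$, and hence $g$. \qed

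\end{document}
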